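\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nik}{\mathcal{N}}
\newcommand{\Mark}{\widetilde{\mathcal{N}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Moduli of Nikulin surfaces]{Unirationality of moduli spaces of Nikulin surfaces beyond genus eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each genus $g$, the polarized Nikulin surfaces of standard type form an irreducible moduli space of dimension eleven. It was known to be unirational for $g\le 8$. We show that it is unirational for $g=9,10,11,12$ and $14$.
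\end{abstract}

\maketitle

\section{Introduction}

A Nikulin surface is a $K3$ surface with eight disjoint smooth rational curves whose sum is divisible by two. These surfaces are the resolved quotients of $K3$ surfaces by symplectic involutions, and they serve Prym curves much as ordinary $K3$ surfaces serve canonical curves. This article is about the unirationality of their moduli spaces. We work over $\C$.

Let $N$ be the lattice generated by orthogonal $(-2)$-vectors $N_1,\dots,N_8$ and by $e=\frac12(N_1+\dots+N_8)$. For $g\ge2$ put
\[
\Lambda_g=\Z L\oplus N,\qquad L^2=2g-2.
\]
A \emph{standard Nikulin surface of genus $g$} is a $K3$ surface $S$ with a primitive embedding $\Lambda_g\subset\Pic(S)$ such that $L$ is nef and the $N_i$ are classes of smooth rational curves. We write $\Mark_g$ for the moduli space of these surfaces, and $\Nik_g=\Mark_g/\mathfrak S_8$ for the space in which the order of the $N_i$ is forgotten. Both are irreducible of dimension $11$. The double cover branched along the $N_i$ blows down to a $K3$ surface of degree $4g-4$ with a symplectic involution, which gives one of the two series of families of van Geemen and Sarti (\cite{vGS}, \cite{GS}).

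\begin{theorem}\label{main}
The moduli space $\Nik_g$ is unirational for $g=9,10,11,12,14$. Its cover $\Mark_g$ is rational for $g=10,11,14$ and unirational for $g=12$.
\end{theorem}

Farkas and Verra proved that $\Nik_g$ is unirational for $g\le6$ in \cite{FV1} and for $g=7$ in \cite{FV2}, where they deduced the unirationality of the moduli space of Prym curves of genus seven. Verra \cite{Ve} proved that $\Nik_8$ is rational. As far as we know, the question was open for every $g\ge9$. In odd genus there is a second, non-standard, family of Nikulin surfaces. It was studied in genus $7$, $9$ and $11$ by Knutsen, Lelli-Chiesa and Verra \cite{KLV}, and we do not consider it here. With Theorem \ref{main}, $\Nik_g$ is now known to be unirational for every $g\le14$ other than $13$. We have not been able to settle $g=13$, and we do not claim that $\Nik_g$ itself is rational in the new cases.

Instead of the polarization $L$ we use projective models of degree at most $8$. They are of two kinds.

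$(\mathrm a)$ For $g=9,11,12$ the surface is determined by a rational or elliptic normal curve together with seven of its secant lines. This extends the description that Farkas and Verra \cite{FV2} found in genus seven, where the curve is a rational quintic. For $g=11$ the seven secants can be chosen freely. For $g=12$ they have to lie on a quadric. For $g=9$ they satisfy a Cayley--Bacharach condition, which we parametrize by rank two bundles on an elliptic ruled surface.

$(\mathrm b)$ For $g=10,14$ the lattice $\Lambda_g$ is isometric to the Picard lattice of a quartic, respectively sextic, $K3$ surface with a line and seven nodes. These are linear conditions on a quartic. For the sextic they become linear on the associated cubic fourfold.

In \S\ref{sec:Nikulin} we set up the two kinds of model and their period maps, and \S\ref{sec:secant} collects facts on secant lines of elliptic curves. Sections \ref{sec:9} to \ref{sec:14} prove Theorem \ref{main}, one genus at a time.

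\section{Nikulin surfaces}\label{sec:Nikulin}

\subsection{Period maps}

A \emph{marking} of a $K3$ surface $S$ is a primitive embedding $\Lambda_g\to\Pic(S)$. The lattice $\Lambda_g$ has a unique primitive embedding in the $K3$ lattice, with orthogonal complement $T\simeq U^2\oplus N\oplus\langle2-2g\rangle$. Birationally, $\Mark_g$ is the quotient of the period domain of $T$ by the isometries that act trivially on $T^\vee/T$, and we take this irreducible variety as our model (see \cite{Do}, \cite{vGS}).

Two marked surfaces have the same period in $\Mark_g$ exactly when some Hodge isometry of their second cohomology groups respects the markings. If that isometry takes an ample class to an ample class, then by the Torelli theorem it comes from an isomorphism. The period map of an algebraic family of marked surfaces is algebraic \cite{Bo}. We obtain birational period maps by labelling the curves in a projective model and applying these facts, as in \cite[\S4.3]{Ma}.

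Call a standard Nikulin surface \emph{generic} if $\Pic(S)=\Lambda_g$. A very general point of $\Mark_g$ is the period of a generic Nikulin surface, because a marking may be composed with $-1$ and with reflections in $(-2)$-classes without changing the period.

\subsection{Models with seven secant lines}

Let $g\in\{9,11,12\}$. Put $b=1$ if $g=9$ and $b=2$ otherwise, and define
\[
R=L-N_1-\dots-N_7-bN_8,\qquad h=R+e-N_8 .
\]
Since $2(h-R)=N_1+\dots+N_7-N_8$, the classes $h,R,N_1,\dots,N_7$ form a basis of $\Lambda_g$. We have $h\cdot N_i=1$ and $R\cdot N_i=2$ for $i\le7$, and $h\cdot N_8=2b+1$. The other intersection numbers are
\begin{equation}\label{table}
\begin{array}{c|ccc}
g&h^2&h\cdot R&R^2\\ \hline
9&8&6&0\\
11&4&3&-2\\
12&6&5&0
\end{array}
\end{equation}

Let $S$ be a generic Nikulin surface of genus $g$ and put $d=g-1$. An irreducible curve $C\subset S$ different from the $N_i$ has class
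\begin{equation}\label{curve}
C=aL-\sum\beta_iN_i,\qquad a\ge1,\qquad \sum\beta_i^2=da^2-\tfrac12C^2\le da^2+1,
\end{equation}
where $a\in\Z$ and the $\beta_i$ are all in $\Z$ or all in $\frac12+\Z$.

\begin{lemma}\label{degree}
We have $h\cdot C>2a$. If $g=9$, or if $g=12$ and $C^2\ge0$, then $h\cdot C>3a$.
\end{lemma}

\begin{proof}
Write $h\cdot C=2da-s$ with $s=\beta_1+\dots+\beta_7+(2b+1)\beta_8$. By the Cauchy--Schwarz inequality, $s^2\le16\sum\beta_i^2$ if $b=1$ and $s^2\le32\sum\beta_i^2$ if $b=2$. For $g=9$ this gives $s\le12a$. For $g=12$ it gives $s^2\le384a^2<(20a)^2$, and $s^2\le352a^2<(19a)^2$ when $C^2\ge0$.

Let $g=11$ and suppose that $s\ge18a$. Then $\sum\beta_i^2>10a^2$, so $\sum\beta_i^2=10a^2+1$. Hence $s^2\le320a^2+32<(18a+1)^2$, and the integer $s$ equals $18a$. A sum of eight squares of elements of $\frac12+\Z$ is even, so the $\beta_i$ are integers. But then $s\equiv\sum\beta_i^2$ is odd, a contradiction.
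\end{proof}

\begin{proposition}\label{model}
The class $h$ is very ample, and $N_1,\dots,N_7$ are the only lines on $S$. Moreover:
\begin{enumerate}
\item If $g=9$, then $S\subset\PP^5$ is a complete intersection of three quadrics.
\item If $g=11$, then $S\subset\PP^3$ is a quartic and $R$ is the class of a twisted cubic.
\item If $g=12$, then $S\subset\PP^4$ is a cubic section of a smooth quadric.
\item If $g=9$ or $12$, then $|R|$ is an elliptic pencil with irreducible fibers, and its smooth members are elliptic normal curves.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{degree}, $h$ is ample and the assertion on lines holds. By Saint-Donat \cite{SD}, a primitive ample class with $h^2\ge4$ is very ample if there is no elliptic curve of degree $\le2$. For $h^2=6$ the image is then a $(2,3)$ complete intersection. For $h^2=8$ it is a $(2,2,2)$ complete intersection if there is also no elliptic cubic. Lemma \ref{degree} verifies these hypotheses. If the quadric in (3) were singular, its planes would cut out moving curves of degree $\le3$ on $S$, which the lemma excludes.

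For $g=11$ the class $R$ is effective by Riemann--Roch. It has a component different from the $N_i$, of degree at least $3=h\cdot R$. So it is irreducible, which proves (2).

For (4), write $R=L-\sum r_iN_i$, so that $\sum r_i^2=d$. For $C$ as in \eqref{curve}, the integer $2\sum r_i\beta_i$ has square at most $4d(da^2+1)<(2da+1)^2$. Hence $R\cdot C\ge0$. Thus $R$ is nef, primitive and isotropic, and $|R|$ is an elliptic pencil. No $N_i$ lies in a fiber. If $C$ were a component of a reducible fiber, then $C-aR$ would be a $(-2)$-vector of $N$ orthogonal to $R$. This is impossible, since the only $(-2)$-vectors of $N$ are the $\pm N_i$. Finally, $h-R=e-N_8$ is orthogonal to $L$ and is not an integral combination of the $N_i$, so it is not effective. Therefore every fiber spans the ambient space.
\end{proof}

\begin{lemma}\label{secant criterion}
Let $U$ be a smooth irreducible variety parametrizing a family of smooth embedded $K3$ surfaces, each with a smooth curve $R$ and seven ordered disjoint lines $\ell_i$. Assume that \eqref{table} holds and that $R\cdot\ell_i=2$. If every generic Nikulin surface of genus $g$ occurs in the family, with $\ell_i=N_i$ and with $h,R$ as above, then $U$ dominates $\Mark_g$. If the seven lines are given without an order, then $U$ dominates $\Nik_g$.
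\end{lemma}

\begin{proof}
The hyperplane class and the classes of $R$ and the $\ell_i$ embed $\Lambda_g$ in the cohomology of each member. Primitivity is locally constant on $U$ and holds for one member, so these embeddings are markings. The image of the period map contains the very general point of $\Mark_g$. Reordering the lines changes the marking by an element of $\mathfrak S_7\subset\mathfrak S_8$, which gives the last assertion.
\end{proof}

\subsection{Models with seven nodes}

Let $n=2$ or $3$ and $g=4n+2$.

\begin{lemma}\label{isometry}
There is an isometry
\[
\Lambda_g\simeq\begin{pmatrix}2n&1\\1&-2\end{pmatrix}\oplus\langle-2\rangle^{7}.
\]
\end{lemma}

\begin{proof}
Put $d=4n+1$, and let $h,\ell$ be the given basis of the rank two summand. Both lattices have signature $(1,8)$ and discriminant group $\Z/d\oplus(\Z/2)^7$. The odd parts of the discriminant groups are generated by $L/d$ and $(2h+\ell)/d$ respectively, and both of these have square $2/d$. So the $2$-parts have the same signature modulo $8$. Both take non-integral values. A $2$-elementary form is determined by its length, parity and signature modulo $8$, and an even indefinite lattice whose rank exceeds its length by at least $2$ is determined by its signature and discriminant form \cite[Theorem 3.6.2, Corollary 1.13.3]{Ni2}.
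\end{proof}

\begin{lemma}\label{node criterion}
Let $U$ be an irreducible variety of dimension $\ge11$. Suppose that it parametrizes a family of $K3$ surfaces $\bar S\subset\PP^{n+1}$ of degree $2n$ with rational double points, each with a line $\ell$ and seven distinct ordered singular points outside $\ell$. If different points of $U$ give projectively inequivalent data, then $U$ is birational to $\Mark_g$.
\end{lemma}

\begin{proof}
Each $\bar S$ has finitely many lines and singular points, so the surfaces have at least $11$ moduli. The minimal resolution $S$ of a very general member thus has Picard number $\le9$, and there are at most eight exceptional curves. At least seven of them lie over points outside $\ell$. Hence $\ell$ passes through at most one singular point, which would be a node, and $\ell^2\le-3/2$ on $\bar S$. So $\ell$ and the hyperplane class $h$ are independent modulo the exceptional curves, and there are only seven exceptional curves $A_1,\dots,A_7$. After shrinking $U$, it is smooth and every $\bar S$ has exactly seven nodes.

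By Lemma \ref{isometry}, the classes $h,\ell,A_i$ define an embedding $\Lambda_g\to\Pic(S)$. If it were not primitive, $\Pic(S)$ would contain a representative of an isotropic element of prime order of the discriminant group. Up to sign, such an element is half the sum of four of the $A_i$, or $(h-\ell)/3$ when $n=2$. The first is excluded because a non-empty even set of disjoint $(-2)$-curves has $8$ or $16$ members \cite{Ni1}. The second is excluded because $h-\ell$ is the class of an elliptic curve, and so is primitive.

We thus have a period map $U\to\Mark_g$. Since $mh-\sum A_i$ is ample for large $m$, the Torelli theorem shows that two members with the same period are projectively equivalent, compatibly with their lines and nodes. So the period map is injective. As $\dim U\ge\dim\Mark_g$, it is birational.
\end{proof}

\section{Secant lines of elliptic normal curves}\label{sec:secant}

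Let $E\subset\PP^{n-1}$ be an elliptic normal curve of degree $n=5$ or $6$. It is embedded by $|no|$ for a suitable origin $o$. The symmetric square $Y=S^2E$ is ruled by the sum map $\pi\colon Y\to E$. Let $f_x=\pi^{-1}(x)$, with numerical class $f$, and let $\sigma$ be the curve of divisors containing $o$. Then
\[
\sigma^2=\sigma\cdot f=1,\qquad K_Y\equiv-2\sigma+f,
\]
and the diagonal has class $\Delta\equiv4\sigma-2f$. A class $a\sigma+bf$ is ample if $a>0$ and $a+2b>0$.

Each $y\in Y$ spans a secant line $\ell_y$ with $\ell_y\cap E=y$, and $y\mapsto\ell_y$ embeds $Y$ in the Grassmannian. Let $M$ be the line bundle on $Y$ with fibers
\[
M_y=\ker\bigl(S^2H^0(\OO_y(1))\to H^0(\OO_y(2))\bigr).
\]
A quadric containing $E$ gives a section of $M$, whose zero scheme is the scheme of secants lying on the quadric. The bundle with fibers $H^0(\OO_y(k))$ has first Chern class $kn\sigma-\frac12\Delta$, so
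\begin{equation}\label{class M}
M\equiv n\sigma-\Delta\equiv(n-4)\sigma+2f .
\end{equation}

\begin{lemma}\label{quadrics}
$(1)$ If $n=5$, a smooth quadric containing $E$ contains exactly one secant from each fiber $f_x$.

$(2)$ If $n=6$, the map $H^0(I_E(2))\to H^0(M)$ is an isomorphism of $9$-dimensional spaces, and $H^1(M)=0$.
\end{lemma}

\begin{proof}
(1) The secants in $f_x$ sweep out a cubic scroll, and a smooth quadric threefold contains no surface of odd degree. So the section of $M$ is nonzero on $f_x$, where $M$ has degree $1$.

(2) If a quadric contains all secants, its polar form vanishes on $E\times E$ and so is zero. Thus the map is injective. The source has dimension $21-12=9$. Since $M-K_Y$ is ample, we have $H^1(M)=0$ and $h^0(M)=\chi(M)=9$.
\end{proof}

\section{The case $g=9$}\label{sec:9}

\subsection{A rank two bundle}

Let $S\subset\PP^5$ be a generic Nikulin surface of genus $9$, embedded as in Proposition \ref{model}, and let $E\in|R|$ be smooth. The lines $N_1,\dots,N_7$ form a set $Z$ of seven points of $Y=S^2E$.

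\begin{lemma}\label{CB}
$(1)$ The sections of $M$ that vanish at any given six points of $Z$ are exactly the quadrics containing $S$. In particular $h^0(I_Z\otimes M)=3$.

$(2)$ No effective divisor numerically equivalent to $\sigma+f$ or to $2\sigma$ contains $Z$.
\end{lemma}

\begin{proof}
(1) We have $2h-R-N_1-\dots-N_7=R-N_8$. So we must show that $R-N_8+N_i$ is not effective for $i\le7$. This class is orthogonal to $R$ and has square $-4$, whereas every fiber of $|R|$ is irreducible.

(2) The scheme of lines on $S$ consists of seven reduced points. Hence the base scheme of the net $H^0(I_Z\otimes M)$ is $Z$. Let $B\supset Z$ be a divisor as in the statement. If $B\equiv\sigma+f$, then $h^0(M-B)=3$, and $B$ lies in the base scheme. If $B\equiv2\sigma$, then $h^0(M-B)=2$, so two independent members of the net vanish on $B$. The base scheme then contains the zero scheme on $B$ of a third member, which is infinite or has length $M\cdot B=8$. Both cases are impossible.
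\end{proof}

By (1), $Z$ has the Cayley--Bacharach property with respect to $|M|$. The Serre construction \cite[Theorem 5.1.1]{HL} therefore gives a rank two vector bundle $\mathcal V$ with a section whose zero scheme is $Z$:
\begin{equation}\label{Serre}
0\to\OO_Y\to\mathcal V\to I_Z(M-K_Y)\to0 .
\end{equation}
Here $c_1(\mathcal V)\equiv4\sigma+f$ and $c_2(\mathcal V)=7$.

\begin{lemma}\label{bundle}
There are a point $x\in E$, a semistable bundle $\mathcal A$ of rank $2$ and degree $0$ on $E$, and an exact sequence
\begin{equation}\label{extension}
0\to\pi^*\mathcal A(2\sigma)\to\mathcal V\to\OO_{f_x}(1)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A\to\mathcal V$ be a nonzero map from a line bundle with $A\cdot f>0$. It cannot factor through $\OO_Y$, so \eqref{Serre} gives an effective divisor $B\equiv4\sigma+f-A$ containing $Z$.

Suppose that $\mathcal V$ does not have splitting type $(2,2)$ on the general fiber of $\pi$. Then we may take $A$ saturated with $A\cdot f\ge3$, and $A\cdot B\le c_2(\mathcal V)=7$. Either $B\equiv\sigma+jf$ and $A\cdot B=4+2j$, or $B\equiv jf$ and $A\cdot B=4j$. In both cases $j\le1$, so $B$ is part of a divisor of class $\sigma+f$. This contradicts Lemma \ref{CB}.

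Hence $\mathcal W=\mathcal V(-2\sigma)$ is trivial on the general fiber, with $c_1\equiv f$ and $c_2=1$. For a bundle that is trivial on the general fiber, Riemann--Roch shows that $R^1\pi_*\mathcal W(-\sigma)$ has length $c_2(\mathcal W)$. So there is exactly one jumping fiber $f_x$, of type $(1,-1)$. The kernel of $\mathcal W\to\OO_{f_x}(-1)$ has $c_1\equiv0$ and $c_2=0$. It has no jumping fiber, and thus equals $\pi^*\mathcal A$ with $\deg\mathcal A=0$.

If $\mathcal A$ were unstable, we could take $A\equiv2\sigma+jf$ with $j\ge1$. Then $B$ would be part of a divisor of class $2\sigma$, again contradicting Lemma \ref{CB}.
\end{proof}

\subsection{The unirationality}

\begin{proposition}
The space $\Nik_9$ is unirational.
\end{proposition}

\begin{proof}
We parametrize the bundles \eqref{extension} and their sections. Start with the variety of smooth Weierstrass cubics $E$ with a point $x$, which is rational. Embed $E$ by $|6o|$. The condition $\det\mathcal V=M-K_Y$ prescribes a degree $0$ line bundle $\xi=\det\mathcal A$ on $E$.

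If $\mathcal A$ is semistable of degree $0$, then $\mathcal A(2o)$ is globally generated and so has a nowhere vanishing section. Thus $\mathcal A$ is an extension of $\xi(2o)$ by $\OO_E(-2o)$. These extensions form a vector space of dimension $4$, and we keep the open set of semistable ones. Next, the extensions \eqref{extension} form the $4$-dimensional space $\mathcal A_x\otimes H^0(\OO_{f_x}(1))$, and we keep the locally free ones. Since $\mathcal A$ is an extension of degree $0$ line bundles and $2\sigma-K_Y$ is ample, each such $\mathcal V$ has $H^1(\mathcal V)=0$ and $h^0(\mathcal V)=8$. Choosing a section of $\mathcal V$ as the last step, we obtain an open subset of a tower of vector bundles over a rational variety. It is smooth, irreducible and rational.

If the section has a finite zero scheme $Z$, then its Koszul sequence \eqref{Serre} does not split. By Serre duality $h^1(I_Z\otimes M)\ge1$, so $h^0(I_Z\otimes M)\ge3$. The following conditions therefore define an open subset $U$: the scheme $Z$ consists of seven points whose secants are disjoint, $h^0(I_Z\otimes M)=3$, and this net of quadrics cuts out a smooth surface in $\PP^5$. That surface is a $K3$ surface containing $E$ and the seven secants. By Lemmas \ref{CB} and \ref{bundle}, every generic Nikulin surface arises from a point of $U$. So $U$ dominates $\Nik_9$ by Lemma \ref{secant criterion}.
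\end{proof}

\section{The case $g=10$}\label{sec:10}

Let $p_1,\dots,p_7\in\PP^3$ be general points and let $\ell$ be a general line. The quartic forms that are singular at the $p_i$ and vanish on $\ell$ form a space of dimension at least $35-28-5=2$.

\begin{lemma}\label{nodal quartic}
One of these quartics has only nodes as singularities.
\end{lemma}

\begin{proof}
The quadrics through the $p_i$ form a general net $\langle q_0,q_1,q_2\rangle$, with eight reduced base points. Blowing them up gives a genus one fibration $\phi\colon\widetilde\PP^3\to\PP^2$. Each component of a fiber, viewed in $\PP^3$, passes through a base point, where the fiber is smooth. So the fibers are reduced, and the critical locus of $\phi$ is a curve $\Gamma$ which is finite over its image $D\subset\PP^2$. At all but finitely many points of $\Gamma$, the image of $d\phi$ is the tangent line of $D$.

The lines lying on quadrics of the net depend on three parameters. So $\ell$ is not one of them, and $\phi$ maps $\ell$ isomorphically onto a smooth conic $\{\kappa=0\}$. The line $\ell$ also avoids $\Gamma$ and any prescribed finite set of fibers, and it meets $\phi^{-1}(D)$ transversally. Hence the conic meets $D$ transversally at general points, and its inverse image in $\widetilde\PP^3$ is smooth. The quartic $\kappa(q_0,q_1,q_2)$ thus contains $\ell$, has nodes at the eight base points, and is smooth elsewhere.
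\end{proof}

\begin{proposition}
The space $\Mark_{10}$ is rational. In particular $\Nik_{10}$ is unirational.
\end{proposition}

\begin{proof}
Fix a projective frame $p_1,\dots,p_5$. Over an open set of the $10$-dimensional rational variety of triples $(p_6,p_7,\ell)$, the above quartics form a projective bundle with fibers of dimension $\ge1$. Let $U$ be the open subset where the quartic has only rational double points. It is non-empty by Lemma \ref{nodal quartic}, and it is rational of dimension $\ge11$. Since the frame is fixed, different points of $U$ are projectively inequivalent. Now apply Lemma \ref{node criterion} with $n=2$.
\end{proof}

\section{The case $g=11$}\label{sec:11}

Fix a twisted cubic $R\subset\PP^3$. Its secant lines are parametrized by $S^2R=\PP^2$. The quartic forms vanishing on $R$ and on seven secants form a space of dimension at least $35-13-7\cdot3=1$. Let $U\subset(\PP^2)^7$ be the open set where the secants are disjoint, this space has dimension $1$, and the quartic is smooth.

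\begin{proposition}
The period map identifies $U/\PGL_2$ birationally with $\Mark_{11}$.
\end{proposition}

\begin{proof}
Let $S\subset\PP^3$ be a generic Nikulin surface of genus $11$, embedded as in Proposition \ref{model}. A second quartic through $R,N_1,\dots,N_7$ would cut out on $S$ a residual effective divisor of class
\[
4h-R-N_1-\dots-N_7=3L-2(N_1+\dots+N_7)-8N_8 .
\]
This class has degree $16-3-7=6$. On the other hand, its coefficient of $L$ is $3$, so Lemma \ref{degree} applied to its components gives degree greater than $6$. Hence there is no second quartic, and $S$ comes from a point of $U$.

By Lemma \ref{secant criterion}, the period map $U\to\Mark_{11}$ is dominant. As $h$ is ample, the Torelli theorem shows that its fibers are the orbits of the group $\PGL_2$ of projective automorphisms of $R$.
\end{proof}

\begin{proposition}
The space $\Mark_{11}$ is rational. In particular $\Nik_{11}$ is unirational.
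\end{proposition}

\begin{proof}
The group $\PGL_2$ acts on $\PP^2$ as the stabilizer of a smooth conic. So $(\PP^2)^7/\PGL_2$ is birational to $\bigl((\PP^2)^7\times|\OO_{\PP^2}(2)|\bigr)/\PGL_3$. Normalizing the first four points to a frame, we obtain $(\PP^2)^3\times\PP^5$.
\end{proof}

\section{The case $g=12$}\label{sec:12}

Let $\mathcal B$ be the irreducible variety of smooth Weierstrass cubics $E$ with seven points $x_1,\dots,x_7$. It is birationally a $\C^\times$-bundle over $\mathcal M_{1,8}$. The latter is dominated by the rational variety of plane cubics with eight ordered points, so $\mathcal B$ is unirational.

Embed $E$ in $\PP^4$ by $|5o|$. The quadrics $Q$ containing $E$ form a projective bundle with fiber $\PP^4$ over $\mathcal B$. If $Q$ is smooth, Lemma \ref{quadrics} gives a unique secant $\ell_i\subset Q$ in the fiber $f_{x_i}$. The sections of $\OO_Q(3)$ vanishing on $E$ and on the $\ell_i$ form a space of dimension at least $30-15-7\cdot2=1$. Let $U$ be the open subset of the projective bundle where $Q$ is smooth, the $\ell_i$ are disjoint, this space has dimension $1$, and it defines a smooth surface.

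\begin{proposition}
The variety $U$ dominates $\Mark_{12}$. In particular $\Mark_{12}$ and $\Nik_{12}$ are unirational.
\end{proposition}

\begin{proof}
Let $S\subset Q\subset\PP^4$ be a generic Nikulin surface of genus $12$, and let $E\in|R|$ be smooth. By Proposition \ref{model}, $Q$ is smooth and $E$ is an elliptic normal quintic. Let $x_i\in E$ be the sum of the two points $E\cap N_i$, so that $\ell_i=N_i$. By Lemma \ref{secant criterion}, it suffices to show that $S$ is the only cubic section of $Q$ through $E$ and these lines. This holds if
\[
D=3h-R-N_1-\dots-N_7
\]
is not effective. From \eqref{table} we get $D\cdot R=1$ and $D^2=-4$. The fibers of $|R|$ are irreducible. So if $D$ were effective, it would be the sum of a section and $j\ge0$ fibers, and we would have $D^2=2j-2\ge-2$.
\end{proof}

\section{The case $g=14$}\label{sec:14}

\subsection{Cubic fourfolds with eight nodes and a plane}

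A \emph{configuration} consists of points $p_0,\dots,p_7\in\PP^5$ and a plane $P$ through $p_0$. To be singular at the $p_i$ and to vanish on $P$ imposes at most $8\cdot6+7=55$ linear conditions on the $56$-dimensional space of cubic forms. So there is always such a cubic $X$.

In coordinates with $p_0=(1:0:\dots:0)$, write $X=xQ+F$, where $x$ is the first coordinate and $Q,F$ are forms in the other five. Put
\[
\bar S=\{Q=F=0\}\subset\PP^4 .
\]
The projection from $p_0$ maps $P$ to a line $\ell\subset\bar S$. It maps $p_i$, for $i\ge1$, to a point $\bar p_i\in\bar S$ where $dQ$ and $dF$ are dependent. Call the configuration \emph{good} if $X$ is unique up to a scalar and $\bar S$ is a surface with only rational double points. This is an open condition on the irreducible variety of configurations.

\begin{lemma}\label{good}
There is a good configuration.
\end{lemma}

\begin{proof}
Use coordinates $(u;v)=(u_1,u_2,u_3;v_1,v_2,v_3)$. Put $\one=(1,1,1)$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,2,3)$, and let $e_1,e_2,e_3$ be the standard basis of $\C^3$. Take $p_0=(0;\one)$ and $p_7=(\one;0)$, and let $p_1,\dots,p_6$ be the points $(\pm\sqrt{\lambda_i}\,e_i;e_i)$. Let $V$ be the space of cubics singular at these eight points. It splits as $V^+\oplus V^-$ according to parity in $v$.

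We consider the planes $P(a,m)$ spanned by a point $(a;0)$ and a line $m$ through $p_0$ in the plane $u=0$. They form an irreducible family. The cubic forms on such a plane that are singular at $p_0$ split into an even part of dimension $3$ and an odd part of dimension $4$. Let $\rho^\pm$ be the restriction maps from $V^\pm$ to these parts.

\emph{Step 1: bases of $V^\pm$.} Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The four cubics
\begin{align*}
X_k&=u_k\bigl[(u_i-u_j)^2-(v_i-v_j)(\lambda_iv_i-\lambda_jv_j)\bigr],\qquad k=1,2,3,\\
X_0&=\sum_ku_k\bigl[u_i^2-u_j^2-(v_i-v_j)(\lambda_iv_i+\lambda_jv_j)\bigr]
\end{align*}
are independent and lie in $V^+$. Conversely, let $c(u)+\sum u_kq_k(v)$ lie in $V^+$. The plane cubic $c$ is singular at $\one$, and Euler's formula in $v$ shows that it passes through the $e_i$. Such cubics form a $4$-dimensional space. If $c=0$, then singularity at $p_1,\dots,p_6$ forces $q_k\in\C v_iv_j$, and singularity at $p_0$ forces $q_k=0$. So $X_0,\dots,X_3$ is a basis of $V^+$. Exchanging $u$ with $v$ and replacing each $\lambda_i$ by $\lambda_i^{-1}$ gives a basis $X_0',\dots,X_3'$ of $V^-$.

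\emph{Step 2: the odd part.} On the plane $u=(0,0,t)$, $v=(x+y,x-y,x)$, the cubics $X_0',\dots,X_3'$ become
\[
2y(y^2+\tfrac13t^2),\quad (x+y)(y^2-\tfrac13t^2),\quad (x-y)(y^2-\tfrac13t^2),\quad 4xy^2 .
\]
These are independent. Hence $\rho^-$ is injective for general $(a,m)$.

\emph{Step 3: the even part.} Put
\begin{gather*}
l=u_1+8u_2+3u_3,\qquad q=u_1u_2+u_2u_3+u_3u_1,\\
c=\sum u_k(u_i-u_j)^2=(u_1+u_2+u_3)q-9u_1u_2u_3 .
\end{gather*}
Choose $a\ne0$ with $l(a)=c(a)=0$. The zeros of $c$ on the coordinate triangle are the $e_i$ and the $e_i-e_j$, and $l$ vanishes at none of them. So all $a_k\ne0$.

Consider the plane $u=ta$, $v=x\one+y(6,3,2)$. On it
\[
X_k=a_k\bigl[(a_i-a_j)^2t^3+\mu_ktxy\bigr],\qquad(\mu_1,\mu_2,\mu_3)=(1,8,3).
\]
The three differences $a_i-a_j$ are not all zero and have sum zero, while $1\pm\sqrt8\pm\sqrt3\ne0$. So their squares are not proportional to the $\mu_k$, and the restrictions of $X_1,X_2,X_3$ span $\langle t^3,txy\rangle$. The coefficient of $ty^2$ in $X_0$ is $-12(a_1-4a_2+3a_3)=144a_2\ne0$. Thus $\rho^+$ is surjective for this plane. Its kernel is spanned by $X=X_1+X_2+X_3$.

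\emph{Step 4: the surface.} Substituting $v=x\one+y(6,3,2)+z(1,0,0)$, we find $X=xQ+F$ with
\[
Q=yl+z(2u_2+u_3),\qquad F=c-yz(4u_2+3u_3)-z^2(u_2+u_3).
\]
The locus $Q=l=0$ is a union of two planes, and $F$ vanishes identically on neither. Where $l\ne0$ we can eliminate $y$, and the equation $F=0$ becomes $z^2q=lc$. So $\bar S$ is an integral complete intersection, birational to the double plane branched along $lcq=0$.

The only singular point of the cubic $c$ is a node at $\one$, which lies neither on the smooth conic $q$ nor on the line $l$. The cubic and the conic meet only at the $e_i$, which are not on $l$. Hence the sextic $lcq$ is reduced and has only double points, and $\bar S$ is birational to a $K3$ surface. The dualizing sheaf of $\bar S$ is trivial. If $\bar S$ were non-normal or had a singularity other than a rational double point, the minimal resolution of its normalization would have a nonzero effective anticanonical divisor, which is impossible. So $\bar S$ has only rational double points.

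By Steps 3 and 4 and openness, for general $(a,m)$ the map $\rho^+$ is surjective and its kernel defines a surface with only rational double points. Together with Step 2, this shows that the configuration is good for general $(a,m)$.
\end{proof}

\subsection{The rationality}

\begin{proposition}
The space $\Mark_{14}$ is birational to $\PP^5\times\mathbb G(1,\PP^4)$. In particular it is rational, and $\Nik_{14}$ is unirational.
\end{proposition}

\begin{proof}
Fix a projective frame $p_0,\dots,p_6$ of $\PP^5$. The pairs $(p_7,P)$ are parametrized by $\PP^5\times\mathbb G(1,\PP^4)$, which has dimension $11$. Let $U$ be the open subset of good configurations for which the points $\bar p_i$ are distinct and do not lie on $\ell$. It is non-empty by Lemma \ref{good}.

The surface $\bar S\subset\PP^4$ determines $Q$ up to a scalar, and $F$ up to a scalar and a multiple of $Q$. So a projective equivalence between two such surfaces lifts to an equivalence of the cubic fourfolds that fixes $p_0$. The plane $P$ is the cone over $\ell$. The point $p_i$ is recovered from $\bar p_i$ by the equation $x\,dQ+dF=0$. This has only one solution $x$, because $dQ$ and $dF$ cannot both vanish at a rational double point. As the frame is fixed, different points of $U$ therefore give projectively inequivalent data $(\bar S,\ell,\bar p_1,\dots,\bar p_7)$. Now apply Lemma \ref{node criterion} with $n=3$.
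\end{proof}

This was the last case of Theorem \ref{main}.

\end{document}
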